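\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\pn}{{\mathbb P}^n}
\newcommand{\mm}{{\mathbb M}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\lb}{\lambda}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Projective spectrum in $C^*$-algebras with a trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(z)=z_0A_0+\cdots+z_nA_n$ be a pencil in a unital $C^*$-algebra with a trace, and let $\Delta$ be the Fuglede--Kadison determinant. The function $\log\Delta(A(z))$ is plurisubharmonic, logarithmically homogeneous, and pluriharmonic off the projective spectrum $p(A)$. We prove that there are no other restrictions on it. Every logarithmically homogeneous plurisubharmonic function $u$ equals $\log\Delta(A(z))$ for a pencil in an AF algebra, and for a pencil in any $\mathrm{II}_1$ factor, whose projective spectrum is exactly the support of the current $dd^cu$. This determines all the 1-forms $\tau(A^{-1}(z)dA(z))$ and all the families of Brown measures of linear combinations of $n$ operators. It also shows that the Julia set of every holomorphic endomorphism of $\pn$ of degree at least two is a projective spectrum in the hyperfinite factor. On the way we show that a power of every homogeneous polynomial has a linear determinantal representation with a norm bound independent of the degree.
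\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

For a tuple $A=(A_0,\dots,A_n)$ of matrices, the pencil $A(z)=z_0A_0+\cdots+z_nA_n$ is singular along a projective hypersurface, and every hypersurface arises in this way (Backelin and Herzog [BH]; see also [HUB]). Yang [Ya] defined the projective spectrum $p(A)$ of a tuple in any unital Banach algebra and compared it with a hypersurface. For a $C^*$-algebra with a trace $\tau$, he showed that $\tau(A^{-1}(z)dA(z))$ is a closed form, not exact, on the resolvent set. This form is governed by the Fuglede--Kadison determinant of $A(z)$, whose divisor is a positive closed $(1,1)$-current on $\pn$. Such determinants and currents have been computed for several groups, and in self-similar cases they are tied to Julia sets (Grigorchuk and Yang [GY], Dang, Grigorchuk and Lyubich [DGL], Wang, Wang and Yang [WWY]).

This paper solves the inverse problem. We show (Theorem 4.2) that {\em every positive closed $(1,1)$-current of mass one on $\pn$ is the divisor of a bounded linear pencil in the hyperfinite $\mathrm{II}_1$ factor, and the pencil can be chosen invertible at every point off the support of the current.}

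As far as we know, the currents realized before were divisors, certain averages of divisors, and particular examples. Commuting tuples give only averages of hyperplanes (Schultz [Sc]). The nearest general result is S{\l}odkowski's theorem [Sl], which realizes analytic set-valued functions of one variable as spectra of holomorphic operator functions; it involves neither traces nor linear pencils. Every current is a limit of divisors (cf.\ [DS], [Gu]), but passing to the limit meets three obstacles. The matrices must stay bounded as the degree grows, the determinant is only semicontinuous, and invertibility can be lost. The sections are arranged as follows.\\

Section 1. {\em Preparation}. We recall the necessary conditions.

Section 2. {\em Determinantal representations of bounded norm}. The degree of an operator polynomial is lowered by taking repeated roots. The losses are summable, which removes the first obstacle.

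Section 3. {\em Roots with a prescribed principal part}. Weighted $\bar\partial$ estimates allow us to control these roots away from the support of the current.

Section 4. {\em Projective spectrum and positive closed currents}. The roots are assembled into an infinite tower, and the main theorem is proved.

Section 5. {\em The 1-form $\tau(\omega_A)$, Brown measures and Julia sets}. We draw the consequences.

\section{Preparation}

Throughout, $n\geq1$ and $\B$ is a unital $C^*$-algebra. A {\em trace} is a tracial state. A trace on $\B$ is identified with its normalized extension to the matrix algebra $\mm_r(\B)$, and all traces on $\mm_r(\B)$ arise in this way. As in [Ya], $p(A)$ is the set of $[z]\in\pn$ at which $A(z)$ is not invertible, and $\omega_A=A^{-1}(z)dA(z)$. We do not require the $A_i$ to be linearly independent.

For $X\subset\pn$, let $\widehat X$ be its preimage in $\cc^{n+1}\setminus\{0\}$. A relation that is unchanged under $z\mapsto tz$ is said to hold on $X$ if it holds on $\widehat X$. All polynomials are homogeneous, and $\|M\|_\infty$ is the supremum of $\|M(z)\|$ over the unit polydisk ${\mathbb D}^{n+1}$.\\

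{\bf Definition.} A {\em potential} is a plurisubharmonic function $u\not\equiv-\infty$ on $\cc^{n+1}$ such that $u(tz)=u(z)+\log|t|$ for $t\in\cc$. The current $dd^cu$ descends to $\pn$, and its support there is denoted by $S(u)$.\\

Potentials modulo constants correspond bijectively to positive closed $(1,1)$-currents of mass one on $\pn$ (cf.\ [Si]). In particular $S(u)\neq\emptyset$. Its complement is the largest open set over which $u$ is pluriharmonic.

The Fuglede--Kadison determinant of $x\in\B$ with respect to a trace $\tau$ is
\[\Delta(x)=\Delta_\tau(x)=\inf_{\epsilon>0}\exp\tfrac12\tau(\log(x^*x+\epsilon)).\]
It is multiplicative and upper semicontinuous in norm. It satisfies $\Delta(x)\leq\|x\|$, and $\Delta(x)\geq\|x^{-1}\|^{-1}$ when $x$ is invertible. The determinant of a triangular element of $\mm_r(\B)$ is the geometric mean of the determinants of its diagonal entries. For these facts see [FK], [Br], [HS]. The following is also known.

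\begin{prop}
The function $u_A(z)=\log\Delta(A(z))$ is a potential unless it is identically $-\infty$. Where $A(z)$ is invertible, $\tau(\omega_A)=2\partial u_A$. If $u_A$ is a potential, then $S(u_A)\subset p(A)$.
\end{prop}
\begin{proof}
Homogeneity is clear, and plurisubharmonicity is due to Brown ([Br]; see also [RV]). Where $A(z)$ is invertible, $du_A=\re\tau(\omega_A)$ by [FK]. Since $\tau(\omega_A)$ is a holomorphic 1-form, it equals $2\partial u_A$, and $u_A$ is pluriharmonic there.
\end{proof}

{\bf Example 1}. For $k\times k$ matrices with $\det A(z)\not\equiv0$, we have $u_A=\frac1k\log|\det A(z)|$ and $S(u_A)=p(A)$.\\

{\bf Example 2}. The inclusion can be strict. Let $J=(J_k)\in\prod_{k\geq1}\mm_k(\cc)$ be the sequence of nilpotent Jordan blocks, let $\tau=\sum_k2^{-k}{\rm tr}_k$ with normalized traces ${\rm tr}_k$, and let $A=(I,J)$. Then $u_A=\log|z_0|$, so $S(u_A)$ is a point. But $p(A)$ is the disk $\{|z_0|\leq|z_1|\}$.

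\section{Determinantal representations of bounded norm}

{\bf Definition.} Let $M$ and $L$ be polynomials of positive degree with coefficients in matrix algebras over $\B$. We write $L\sim M$ if, for every $z$, $L(z)$ is invertible exactly when $M(z)$ is, and
\[\Delta_\tau(L(z))^{1/\deg L}=\Delta_\tau(M(z))^{1/\deg M}\quad\text{for every trace }\tau.\]

This is an equivalence relation. It is unaffected by taking powers, by forming $M\otimes I_r$, and by multiplying by a constant unitary.

The next lemma is the generalized Clifford algebra construction of [BH] and [HUB]. The point added here is that the coefficients need not commute, because the commutators fall above the diagonal.

\begin{lem}
Let $q\geq2$. Let $Q,P_1,\dots,P_N$ be $\B$-valued polynomials and $y_{\alpha,i}$ scalar polynomials, all of degree $\mu$, and put
\[M=Q^q+\sum_{\alpha=1}^Ny_{\alpha,1}\cdots y_{\alpha,q-1}P_\alpha .\]
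There are scalar matrices $Z,Y_{\alpha,i},V_\alpha$ of norm one, depending only on $q$ and $N$, with $Z$ unitary, such that
\[L=Q\otimes Z+\sum_{\alpha,i}y_{\alpha,i}\otimes Y_{\alpha,i}+\sum_\alpha P_\alpha\otimes V_\alpha\]
satisfies $L\sim M$.
\end{lem}
\begin{proof}
We arrange that $L^q$ is upper triangular with every diagonal entry equal to $M$. This gives the identity of determinants. It also shows that $L(z)$ is invertible if $M(z)$ is. Conversely, the first diagonal entry of an invertible upper triangular matrix is left invertible, and the last is right invertible.

Let $N=1$ and drop the index $\alpha$. With $\zeta=e^{2\pi\sqrt{-1}/q}$ and matrix units $e_{i,k}$, put
\[Z=\diag(1,\zeta,\dots,\zeta^{q-1}),\qquad Y=\sum_{i=1}^{q-1}y_ie_{i+1,i},\qquad V=e_{1,q},\]
and $L=Q\otimes Z+1\otimes Y+P\otimes V$. Expand $L^q$ into words. Since $ZY=\zeta YZ$ and the entries of $Y$ are scalars, the words without $V$ add up to $Q^q\otimes Z^q+1\otimes Y^q=Q^q\otimes I$. A word with $b\geq1$ letters $V$ and $a\leq q-b$ letters $Y$ changes the index of a basis vector by $a-(q-1)b\leq0$. So it is strictly upper triangular unless $b=1$ and $a=q-1$. These last words add up to $y_1\cdots y_{q-1}P\otimes I$.

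For $N>1$, let $L'$ be the polynomial built from the first $N-1$ terms. Apply the case $N=1$ with $L'$ in place of $Q$ and $P_N\otimes I$ in place of $P$.
\end{proof}

\begin{prop}
For every nonzero $\B$-valued polynomial $M$ of degree $d\geq1$ there is a linear pencil $A\sim M$ over some $\mm_r(\B)$ with
$\|A\|_\infty\leq8\cdot64^n\|M\|_\infty^{1/d}$.
\end{prop}
\begin{proof}
First suppose that $M$ has degree $q\mu$ with $q\geq2$. It has at most $(q\mu+1)^n$ terms. Write each as $y_{\alpha,1}\cdots y_{\alpha,q}M_\alpha$, where the $y_{\alpha,i}$ are monomials of degree $\mu$. Put $t=\|M\|_\infty^{1/q}$, so that $\|M_\alpha\|\leq t^q$ by Cauchy's inequality. Apply Lemma 2.1 with $Q=0$, the scalar polynomials $ty_{\alpha,i}$, and $P_\alpha=t^{1-q}y_{\alpha,q}M_\alpha$. We get $L\sim M$ of degree $\mu$ with
\begin{equation}
\|L\|_\infty^{1/\mu}\leq\big(q(q\mu+1)^n\big)^{1/\mu}\,\|M\|_\infty^{1/q\mu}.
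\end{equation}

In general, start from $M^{2^k}$. If $d>1$, use (2.1) once with $q=d$ and $\mu=2^k$; the factor lost is at most $2$ when $k$ is large. Then use (2.1) with $q=2$ and $\mu=2^{k-1},\dots,2,1$. These steps lose at most
$\prod_{i\geq0}(2\cdot2^{(i+2)n})^{2^{-i}}=4\cdot64^n$.
\end{proof}

\begin{thm}
For every nonzero scalar polynomial $f$ of degree $d\geq1$ there are an integer $r\geq1$ and a pencil $A$ of complex matrices such that
\[\det A(z)=f(z)^r,\qquad\|A\|_\infty\leq8\cdot64^n\|f\|_\infty^{1/d}.\]
\end{thm}
\begin{proof}
Proposition 2.2 gives a pencil of some size $r$ whose determinant $g$ satisfies $|g|^d=|f|^r$. Hence $g^d$ is a unimodular constant times $f^r$. Take the direct sum of $d$ copies and multiply by a unimodular constant.
\end{proof}

Any such representation has $\|A\|_\infty\geq\|f\|_\infty^{1/d}$, so the bound is optimal up to a factor depending only on $n$. Norm bounds for a different type of representation, which allows an extra power of $z_0$ in the determinant, are studied in [GKW].

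\section{Roots with a prescribed principal part}

In this section and the next we fix a potential $u$ and write $K=S(u)$ and $\Omega=\pn\setminus K$. The set $\Omega$ may be empty, and then all conditions on subsets of $\Omega$ are vacuous. The roots in Proposition 2.2 come with no useful bound on their inverses. We now construct roots that are close, over a large part of $\Omega$, to prescribed diagonal matrices.

\subsection*{Weights}
Let $\rho$ be a smooth radial probability density on $\mm_{n+1}(\cc)$ that is positive exactly on the open Hilbert--Schmidt unit ball. For $0<\eta<1$ put
\[u_\eta(z)=\int u(z+\eta\xi z)\rho(\xi)\,d\xi .\]
This is a potential. It is also the average of $u$ over the ball $B(z,\eta|z|)$ against a fixed smooth radial density, rescaled to that ball. Hence $u_\eta$ is smooth off the origin and decreases to $u$ as $\eta\downarrow0$. Moreover $u_\eta(z)=u(z)$ if and only if $u$ is harmonic, equivalently pluriharmonic, on that ball. So $u_\eta-u$ has a positive lower bound near $K$, and it vanishes on any given compact subset of $\Omega$ when $\eta$ is small.

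It follows that, for rapidly increasing constants $a_k$, the locally finite sum
\[\psi=\log|z|-u+\sum_{k\geq2}a_k(u_{1/k}-u)\]
is a smooth strictly plurisubharmonic exhaustion of $\Omega$. Its sublevel sets at regular values are Stein and have the homotopy type of finite complexes.

We choose inductively potentials $\phi_j=u_{\eta_j}$ with $\eta_j\downarrow0$, numbers $b_j>0$, such sublevel sets $W_j\uparrow\Omega$, and functions $\chi_j\in C_c^\infty(W_j)$ with $0\leq\chi_j\leq1$. Writing $v_j=\phi_j-b_j$ and $X_j=\overline{\{\chi_j\neq1\}}\subset\pn$, we require
\begin{gather}
u<v_j\ \text{ on }X_j,\\
\phi_{j+1}=u\ \text{ on }\overline{W_j},\qquad\phi_{j+1}<v_j\ \text{ on }X_j.
\end{gather}
This is possible. Given $\phi_j$, take $b_j$ so small that $v_j>u$ on $K$. Then $\{u\geq v_j\}$ is a compact subset of $\Omega$, and we take $\chi_j=1$ near it. Then (3.2) holds for small $\eta_{j+1}$, by Dini's argument on the compact set $X_j$. Note that (3.1) and (3.2) force $\chi_{j+1}=1$ on $\overline{W_j}$.

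\subsection*{Zero-free functions}
Fix $j$ and write $W=W_j$. As $W$ is Stein,
\[{\mathcal O}^*(W)/\exp{\mathcal O}(W)\cong H^1(W,\z),\qquad{\rm Pic}(W)\cong H^2(W,\z),\]
and both groups are finitely generated. Let $g_1,\dots,g_\beta\in{\mathcal O}^*(W)$ represent a basis of the first. Every real pluriharmonic function on $W$ has the form
\begin{equation}
H=\re h+\sum_it_i\log|g_i|,\qquad h\in{\mathcal O}(W),\ t_i\in\rr.
\end{equation}
The $t_i$ are periods of $d^cH$ over fixed cycles, so $|t_i|\leq C\sup_W|H|$.

The potential $u$ defines a flat metric on ${\mathcal O}(1)|_W$. So this bundle has torsion Chern class, and ${\mathcal O}(e)|_W$ is trivial for some integer $e=e_j\geq1$. That is, there is a zero-free holomorphic function $g_0$ on $\widehat W$, homogeneous of degree $e$. Applying (3.3) to $eu-\log|g_0|$ and absorbing $\exp h$ into $g_0$, we may assume that
\[eu=\log|g_0|+\sum_i\theta_i\log|g_i|,\qquad\theta_i\in\rr.\]
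Let $I_j=\{-2,\dots,2\}^\beta$, which is a one-point set if $\beta=0$. For $a\in I_j$ and a positive multiple $m$ of $e$, define
\[F^j_{m,a}=g_0^{m/e}\prod_ig_i^{\lfloor m\theta_i/e\rfloor+a_i}.\]
This function is homogeneous of degree $m$. There is $R_j\geq1$, independent of $m$ and $a$, such that
\begin{equation}
R_j^{-1}e^{mu}\leq|F^j_{m,a}|\leq R_je^{mu}\quad\text{on }\supp\chi_j.
\end{equation}

\begin{lem}
There is a constant $\Gamma_j$ with the following property. If $e_j\mid m$, $e_{j+1}\mid\ell m$ and $\ell\geq\Gamma_j$, then each $G=F^{j+1}_{\ell m,a}$ factors on $\widehat W_j$ as
\[G=\exp(h)\,F^j_{m,a^1}\cdots F^j_{m,a^\ell},\]
where $a^1,\dots,a^\ell\in I_j$, $h\in{\mathcal O}(W_j)$, and $|h|\leq\Gamma_j$ on $\supp\chi_j$.
\end{lem}
\begin{proof}
Write $G=\exp(h)\,g_0^{\ell m/e}\prod g_i^{N_i}$ with $N_i\in\z$. By (3.4) for $j+1$, the function
\[\log|G|-\ell mu=\re h+\sum_i(N_i-\ell m\theta_i/e)\log|g_i|\]
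is bounded by $\log R_{j+1}$ on $W$. So $|N_i-\ell m\theta_i/e|\leq C$, and $\re h$ is bounded on compact sets, uniformly in $m,\ell,a$. The same holds for $h$ after we subtract a suitable multiple of $2\pi\sqrt{-1}$ on each of the finitely many components of $W$.

Now write $N_i$ as a sum of $\ell$ integers, each equal to $\lfloor N_i/\ell\rfloor$ or $\lceil N_i/\ell\rceil$. If $\ell\geq C$, they all differ from $\lfloor m\theta_i/e\rfloor$ by at most $2$.
\end{proof}

\subsection*{Polynomial approximation}
Put $q_j=2e_{j+1}$ and $\gamma_j=b_j/(3q_j)$. For the rest of this section we drop the index $j$. Let
\[w=(1-\epsilon)\phi+\epsilon\log|z|-\tfrac32\gamma,\]
where $\epsilon>0$ is so small that $\phi-2\gamma\leq w\leq\phi-\gamma$. Then $w$ defines a smooth metric of strictly positive curvature on ${\mathcal O}(1)$. Choose $0<c\leq\min(\gamma,1/j)$ with $u+c<v$ on $X$. Using $u\leq\phi$ one checks that
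\begin{equation}
v+\gamma\leq w\leq\phi-\gamma,\qquad iv+(q-i)(u+c)\leq qw\quad(1\leq i\leq q).
\end{equation}
Below, $C\geq2$ denotes constants that depend on these data, but not on any degree or on $\B$.

We use two standard results about a positive line bundle ${\mathcal L}$ with a smooth metric on a compact complex manifold. Both hold for all large $\mu$.

\smallskip
(E) Every holomorphic section of ${\mathcal L}^\mu$ over a fixed closed complex submanifold extends to the whole manifold with at most twice its supremum norm. This is a form of the Ohsawa--Takegoshi theorem; see [Fi, Theorem 1.10].

(P) For every point there is a holomorphic section of ${\mathcal L}^\mu$ of supremum norm one whose norm at that point is at least $1/2$. This follows from the uniform asymptotics of the Bergman kernel on the diagonal ([Ti], [Ze]).
\smallskip

The next lemma is the usual cut-off argument, as in [DS] and [Gu]. Let $\Pi F$ denote the orthogonal projection of $\chi F$ onto the polynomials of degree $\mu$, in $L^2(\pn,{\mathcal O}(\mu))$ with weight $e^{-2\mu v}$ and the Fubini--Study volume. It is given by an integral kernel, so it also makes sense for $\B$-valued $F$.

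\begin{lem}
Let $\mu\geq C$. Let $F:\widehat W\to\B$ be holomorphic and homogeneous of degree $\mu$, with $\|F\|\leq e^{\mu(u+c)}$ on $\supp\chi$. Then
$\|\Pi F-\chi F\|\leq\mu^Ce^{\mu v}$ on $\pn$.
\end{lem}
\begin{proof}
By the Hahn--Banach theorem we may assume that $F$ is scalar. The compact set $Y=\{u+c\geq v\}$ is disjoint from $X$, and $|F|\leq e^{\mu v}$ on $\supp\chi\setminus Y$. The section $\sigma=\chi F-\Pi F$ is the minimal solution of $\bar\partial\sigma=F\bar\partial\chi$. Since $v$ is plurisubharmonic and $\pn$ has positive Ricci curvature, H\"ormander's estimate (cf.\ [De, Ch.\ VIII]) bounds the $L^2$ norm of $\sigma$ by $C$.

For large $\mu$, a ball of radius $1/\mu$ misses either $X$ or $Y$. In the first case $\sigma$ is holomorphic on the ball. In the second, $|\chi F|\leq e^{\mu v}$ on the ball, so the holomorphic section $\Pi F$ has $L^2$ norm at most $C$ there. In a local frame the weight varies by a bounded factor on such a ball. In both cases the mean value inequality gives $|\sigma|\leq C\mu^ne^{\mu v}$ at the center.
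\end{proof}

Extension from the diagonal is used next in the same way as in the subadditivity theorem of [DEL].

\begin{lem}
For $\mu\geq C$ there are scalar polynomials $y_{\alpha,i}$ of degree $\mu$, where $1\leq\alpha\leq N\leq\mu^C$ and $1\leq i\leq q$, with $|y_{\alpha,i}|\leq e^{\mu w}$ and the following property. Every $\B$-valued polynomial $\Theta$ of degree $q\mu$ can be written as
\[\Theta=\sum_\alpha y_{\alpha,1}\cdots y_{\alpha,q}\Theta_\alpha,\qquad\|\Theta_\alpha\|\leq\mu^C\sup\|\Theta\|e^{-q\mu w},\]
where $\Theta_\alpha\in\B$ depends linearly on $\Theta$.
\end{lem}
\begin{proof}
Give the scalar polynomials of degree $k$ the norm $\sup|y|e^{-kw}$. This space has dimension at most $(k+1)^n$. Choose an Auerbach basis in it, that is, a basis of unit vectors whose coordinate functionals have norm one.

Let $f$ be a basis element of degree $q\mu$, regarded as a section of ${\mathcal O}(\mu,\dots,\mu)$ over the diagonal of $(\pn)^q$. By (E) it has an extension $\tilde f$ with
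\[|\tilde f(z^1,\dots,z^q)|\leq2e^{\mu(w(z^1)+\cdots+w(z^q))}.\]
Applying coordinate functionals in one variable at a time, we see that $\tilde f$ has coefficients at most $2$ in the product basis. So $f$ is a combination of $q$-fold products of basis elements of degree $\mu$, with coefficients at most $2$. Now expand $\Theta$ in the basis of degree $q\mu$.
\end{proof}

The essential point in the next statement is that $C$ does not depend on $\ell$.

\begin{prop}
Let $m\geq C$ and $\ell=q^k$. Let $M$ be a $\B$-valued polynomial of degree $\ell m$ with $\|M\|\leq e^{\ell mw}$ on $X$. Let $\Psi_1,\dots,\Psi_\ell:\widehat W\to\B$ be holomorphic, homogeneous of degree $m$, and commuting at each point, and suppose that
\[M=\Psi_1\cdots\Psi_\ell\ \text{ on }W,\qquad\|\Psi_s\|\leq e^{m(u+c)}\ \text{ on }\supp\chi.\]
Then there is a polynomial $L\sim M$ of degree $m$ over $\mm_r(\B)$ with
\[\big\|L-\chi\diag(\Psi_{s(1)},\dots,\Psi_{s(r)})\big\|\leq m^Ce^{mw}\quad\text{on }\pn.\]
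The size $r$ and the indices $s(1),\dots,s(r)$ do not depend on $\B$, $M$ or the $\Psi_s$. Moreover $L$ is given by a continuous polynomial map of $M$ and the restrictions of the $\Psi_s$ to $\supp\chi$.
\end{prop}
\begin{proof}
Put $\mu_i=q^im$. For $i=k,k-1,\dots,0$ we construct $L_i\sim M$ of degree $\mu_i$ with
\begin{equation}
\|L_i-\chi\Psi^{(i)}\|\leq t_ie^{\mu_iw}.
\end{equation}
Here $t_i\geq1$, and $\Psi^{(i)}$ is a diagonal matrix each of whose entries is a product of $q^i$ of the $\Psi_s$. We start with $L_k=M$, $\Psi^{(k)}=\Psi_1\cdots\Psi_\ell$ and $t_k=1$.

Suppose that $L_{i+1}$ is given, and write $\mu=\mu_i$. Split each entry of $\Psi^{(i+1)}$ into $q$ products of $q^i$ factors. This gives $\Psi^{(i+1)}=F_1\cdots F_q$, with commuting diagonal matrices $F_\nu$ that satisfy the hypothesis of Lemma 3.2. Let $\Sigma$ be the cyclic permutation matrix of size $q$, and put
\[Q=\diag(\Pi F_1,\dots,\Pi F_q)\,\Sigma .\]
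Then $Q^q$ is block diagonal, and each block is the product of all the $\Pi F_\nu$ in some order. By Lemma 3.2 and (3.5), each block differs from $\chi^qF_1\cdots F_q$ by at most $\mu^Ce^{q\mu w}$. Also $\|(\chi-\chi^q)F_1\cdots F_q\|\leq e^{q\mu w}$, because $u+c<w$ on $X$. Therefore, with $t=t_{i+1}^{1/q}$,
\[\Theta:=L_{i+1}\otimes I_q-Q^q\quad\text{satisfies}\quad\|\Theta\|\leq\mu^Ct^qe^{q\mu w}.\]

Decompose $\Theta$ by Lemma 3.3. Apply Lemma 2.1 to $Q$, the scalar polynomials $ty_{\alpha,\nu}$ $(\nu<q)$, and $P_\alpha=t^{1-q}y_{\alpha,q}\Theta_\alpha$. We get $L'\sim L_{i+1}$ with
\[\|L'-Q\otimes Z\|\leq\mu^Ct\,e^{\mu w}.\]
Put $L_i=L'(\Sigma\otimes Z)^{-1}$ and $\Psi^{(i)}=\diag(F_1,\dots,F_q)\otimes I$. By Lemma 3.2 again, (3.6) holds with $t_i=\mu_i^{C_0}t_{i+1}^{1/q}$, where $C_0$ is the same at every step. Hence
\[\log t_0=C_0\sum_{i<k}q^{-i}\log(q^im)\leq C\log m,\]
and we take $L=L_0$. The numbers $t_i$ do not depend on $M$ or the $\Psi_s$, so the last assertions follow from the construction.
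\end{proof}

\section{Projective spectrum and positive closed currents}

We restore the index $j$. Let $C_j\geq2$ be a constant for which Lemma 3.2 and Proposition 3.4 hold, and such that (P) holds for the metric $w_j$ in all degrees at least $C_j$. Put
\[\kappa_1=\frac1{4R_1},\qquad\kappa_{j+1}=\frac{\kappa_j}{768\,|I_{j+1}|R_jR_{j+1}},\]
so that $R_j\kappa_j\leq1/4$ for all $j$. We shall choose degrees $m_j$ with
\begin{equation}
e_j\mid m_j,\qquad m_j\geq C_j,\qquad2R_j\leq e^{m_jc_j},\qquad m_j^{C_j}e^{-m_j\gamma_j}<\kappa_j/32.
\end{equation}
These conditions hold for all large multiples of $e_j$.

A {\em $j$-marking} of $\B$ is a unital $*$-homomorphism $\cc^{I_j}\to\B$. Equivalently, it is a family of orthogonal projections $E_a$ $(a\in I_j)$, possibly zero, with sum $1$. For a $j$-marked algebra put
\[D_j=\sum_{a\in I_j}F^j_{m_j,a}E_a,\qquad\|N\|_j=\kappa_j^{-1}\sup\|N\|e^{-m_j\phi_j},\]
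where $N$ is any continuous $\B$-valued function homogeneous of degree $m_j$. Let $U_j(t)$ be the set of $\B$-valued polynomials $M$ of degree $m_j$ with $\|M-\chi_jD_j\|_j<t$.

By (3.4) and (4.1), every $M\in U_j(1)$ satisfies
\begin{equation}
\|M\|\leq2R_je^{m_j\phi_j}\leq e^{m_j(\phi_j+c_j)}\quad\text{on }\pn.
\end{equation}
If $j\geq2$, then $\chi_j=1$ and $\phi_j=u$ on $W_{j-1}$, and hence
\begin{equation}
M=D_j(1+N),\qquad\|N\|\leq R_j\kappa_j\leq1/4\quad\text{on }W_{j-1}.
\end{equation}

\begin{prop}
There are degrees $m_j$ satisfying (4.1), integers $r_j$, and unital $*$-homomorphisms $\iota_j:\cc^{I_j}\to\mm_{r_j}(\cc^{I_{j+1}})$ with the following property. Let $\B$ be $(j+1)$-marked, and give $\mm_{r_j}(\B)$ the $j$-marking induced by $\iota_j$. Then there is a holomorphic map
\[\Phi_j:U_{j+1}(1)\longrightarrow U_j(1/8)\]
from polynomials over $\B$ to polynomials over $\mm_{r_j}(\B)$, such that $\Phi_j(M)\sim M$ for all $M$.
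\end{prop}
\begin{proof}
Choose any $m_1$ satisfying (4.1), and suppose that $m_j$ has been chosen. We drop the index $j$ and use a prime for the index $j+1$. Let $m'=\ell m$ with $\ell=q^k$, where $k$ will be large. Since $q=2e'$, (4.1) holds for $m'$ when $k$ is large. None of the lower bounds on $k$ below depends on $\B$ or $M$.

Number the elements of $I'$ as $a=1,\dots,|I'|$, and write $D'=\sum G_aE_a$. By Lemma 3.1,
\[G_a=\exp(h_a)F_{a,1}\cdots F_{a,\ell}\quad\text{on }W,\]
where each $F_{a,s}$ is one of the functions $F^j_{m,\cdot}$ and $|h_a|\leq\Gamma$ on $\supp\chi$. We want to lift these factorizations to commuting factors of a given $M\in U'(1)$. To do so we first separate the eigenvalues of $D'$.

Put $\lb_a=(4R'^2)^a$ and $\Lambda=\sum\lb_aE_a$. For $z\in\widehat W$, the closed disks
\[{\mathcal D}_a=\{\lb:\ |\lb-\lb_aG_a(z)|\leq\tfrac12\lb_a|G_a(z)|\}\]
are disjoint, by (3.4). If $\lb$ is not in the interior of any of them, then
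\[\|(\lb-\Lambda D')^{-1}\Lambda D'\|\leq2,\qquad\|(\lb-\Lambda D')^{-1}\|\leq3/|\lb|.\]
By (4.3) and a Neumann series, $\lb-\Lambda M$ is then invertible at $z$, and
\begin{equation}
\|(\lb-\Lambda M)^{-1}-(\lb-\Lambda D')^{-1}\|\leq12R'\kappa'/|\lb|.
\end{equation}
For $1\leq s\leq\ell$ define a holomorphic function $f_s$ near $\bigcup{\mathcal D}_a$ by
\[f_s(\lb)=\lb_a^{1/\ell}F_{a,s}(z)\exp\frac1\ell\Big(h_a(z)+\log\frac{\lb}{\lb_aG_a(z)}\Big)\quad\text{near }{\mathcal D}_a,\]
using the principal logarithm. Put $\Psi_s(z)=f_s(\Lambda M(z))$. The $\Psi_s$ commute at each point. They are holomorphic in $z$ and in $M$, and homogeneous of degree $m$. Since $f_1(\lb)\cdots f_\ell(\lb)=\lb$, their product is $\Lambda M$.

We estimate them on $\supp\chi$. For large $\ell$ we have $|f_s|\leq2Re^{mu}$ on the disks. On $\partial{\mathcal D}_a$, $|\lb|$ is at least the radius of ${\mathcal D}_a$. So Cauchy's formula and (4.4) give
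\[\|\Psi_s-f_s(\Lambda D')\|\leq24|I'|R'\kappa'Re^{mu}=\frac\kappa{32}e^{mu}.\]
Also $f_s(\Lambda D')=\Lambda^{1/\ell}\sum_a\exp(h_a/\ell)F_{a,s}E_a$ and $\Lambda\geq1$. Hence, for large $\ell$,
\begin{equation}
\Big\|\Lambda^{-1/\ell}\Psi_s-\sum_aF_{a,s}E_a\Big\|\leq\frac\kappa{16}e^{mu},\qquad\|\Psi_s\|\leq2Re^{mu}\leq e^{m(u+c)}.
\end{equation}
On $X$ we have $\phi'<v\leq w-\gamma$, by (3.2) and (3.5). So (4.2) gives
\[\|\Lambda M\|\leq2R'\|\Lambda\|e^{m'\phi'}\leq e^{m'w}\quad\text{on }X\]
for large $\ell$.

Proposition 3.4 therefore applies to $\Lambda M$ and the $\Psi_s$, and gives $L\sim\Lambda M$ of some size $r$. Define
\[\Phi(M)=(\Lambda^{-1/\ell}\otimes I_r)L.\]
This map is holomorphic. By multiplicativity of $\Delta$, we have $\Phi(M)\sim M$.

The diagonal matrix with entries $\sum_aF_{a,s(\nu)}E_a$, $1\leq\nu\leq r$, has the form $D=\sum_{i\in I}F^j_{m,i}\tilde E_i$. Here $\tilde E_i$ is the diagonal projection whose $\nu$-th entry is the sum of those $E_a$ for which $F_{a,s(\nu)}$ has index $i$. These projections define $\iota_j$. Finally, (4.5) and (4.1) give
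\[\|\Phi(M)-\chi D\|\leq m^Ce^{mw}+\frac\kappa{16}e^{m\phi}\leq\frac{3\kappa}{32}e^{m\phi},\]
so $\Phi(M)\in U(1/8)$.
\end{proof}

We can now prove the main theorem. The limiting process is reminiscent of Kakutani's weighted shift, which is a norm limit of nilpotents and yet has positive spectral radius (cf.\ [Ha]).

\begin{thm}
For every potential $u$ on $\cc^{n+1}$ there are a unital AF algebra and a tuple $A=(A_0,\dots,A_n)$ in it such that

(a) $\log\Delta_\tau(A(z))=u(z)$ for every $z\in\cc^{n+1}$ and every trace $\tau$;

(b) $p(A)=S(u)$;

(c) $\|A\|_\infty\leq64^{n+1}\sup_{{\mathbb D}^{n+1}}e^u$.

\noindent
A tuple with these properties also exists in every $\mathrm{II}_1$ factor.
\end{thm}
\begin{proof}
Let $\B_j$ be the inductive limit of
\[\cc^{I_j}\to\mm_{r_j}(\cc^{I_{j+1}})\to\mm_{r_jr_{j+1}}(\cc^{I_{j+2}})\to\cdots\]
under the maps induced by $\iota_j,\iota_{j+1},\dots$. It is a $j$-marked unital AF algebra, and $\B_j=\mm_{r_j}(\B_{j+1})$ with the induced marking. From now on $U_j(t)$ refers to $\B_j$. It is not empty for $t\geq1/32$, because Lemma 3.2, (3.5) and (4.1) give $\Pi D_j\in U_j(1/32)$.

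{\em Convergence.} Let $M\neq M'$ lie in $U_{j+1}(1/8)$, and put $\delta=\|M'-M\|_{j+1}<1/4$. The function
\[t\mapsto\Phi_j(M+t(M'-M))-\Phi_j(M)\]
is holomorphic on $|t|<7/(8\delta)$. It vanishes at $0$ and has norm at most $1/4$. By Schwarz's lemma, $\|\Phi_j(M')-\Phi_j(M)\|_j\leq\delta/2$.

So for fixed $j$ the sets $\Phi_j\circ\cdots\circ\Phi_{k-1}(U_k(1/8))$ decrease with $k$, and their diameters tend to $0$. Their closures have a single common point $M_j\in U_j(1)$, and
\begin{equation}
M_j=\lim_{k\to\infty}\Phi_j\circ\cdots\circ\Phi_{k-1}(Q_k)\quad\text{for every choice of }Q_k\in U_k(1/8).
\end{equation}
By continuity $M_j=\Phi_j(M_{j+1})$, so all the $M_j$ are equivalent. Fix a trace on $\B_1$, and hence on every $\B_j$. Then
\[\tilde u(z)=m_j^{-1}\log\Delta(M_j(z))\]
does not depend on $j$.

{\em Upper bound.} By (4.2), $\tilde u\leq\phi_j+c_j$ for every $j$. Hence $\tilde u\leq u$.

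{\em Points of $\Omega$.} Let $z\in\widehat\Omega$. For large $j$ we have $z\in\widehat W_{j-1}$. By (4.3) and (3.4), $M_j(z)$ is invertible and
\[\|M_j(z)^{-1}\|\leq2R_je^{-m_ju(z)}.\]
So $M_i(z)$ is invertible for every $i$. Also $\tilde u(z)\geq u(z)-c_j$ for all large $j$, and thus $\tilde u(z)=u(z)$.

{\em Points of $K$.} Let $z\in\widehat K$. By (P) there is a scalar polynomial $y_k$ of degree $m_k$ with $|y_k|\leq e^{m_kw_k}$ and $|y_k(z)|\geq\frac12e^{m_kw_k(z)}$. By (3.5) and (4.1), $\|y_k\|_k<1/32$, so
\[Q_k:=\Pi D_k+y_k1\in U_k(1/8).\]
Since $\chi_k(z)=0$, Lemma 3.2 gives
\[\|\Pi D_k(z)\|\leq m_k^{C_k}e^{m_kv_k(z)}\leq\tfrac14e^{m_kw_k(z)}.\]
Therefore $\|Q_k(z)^{-1}\|\leq4e^{-m_kw_k(z)}$. As $w_k>v_k>u$ on $K$, we obtain
\[m_k^{-1}\log\Delta(Q_k(z))\geq u(z)-m_k^{-1}\log4.\]
Now $\Phi_1\circ\cdots\circ\Phi_{k-1}(Q_k)\sim Q_k$, and these polynomials converge in norm to $M_1$ by (4.6). Since $\Delta$ is upper semicontinuous, $\tilde u(z)\geq u(z)$. Hence $\tilde u=u$ everywhere.

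{\em Linearization.} For $z\in{\mathbb D}^{n+1}$, the ball $B(z,\eta_j|z|)$ lies in the polydisk of radius $1+\eta_j\sqrt{n+1}$. So (4.2) shows that $\|M_j\|_\infty^{1/m_j}\leq2\sup_{{\mathbb D}^{n+1}}e^u$ for large $j$. Fix such a $j$, and let $A\sim M_j$ be the pencil given by Proposition 2.2. It lies in the AF algebra $\mm_r(\B_j)$ and satisfies (a), (c) and $p(A)\subset S(u)$. A unital AF algebra has a trace, so Proposition 1.1 gives the reverse inclusion.

The GNS representation for an extreme trace of this algebra generates a matrix algebra or the hyperfinite $\mathrm{II}_1$ factor. Either one embeds unitally in any given $\mathrm{II}_1$ factor. The image of $A$ satisfies (a), because the trace of the factor pulls back to a trace. It clearly satisfies (c). Its projective spectrum is contained in $p(A)$, and contains $S(u)$ by Proposition 1.1.
\end{proof}

\section{The 1-form $\tau(\omega_A)$, Brown measures and Julia sets}

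Let ${\mathcal R}$ be the hyperfinite $\mathrm{II}_1$ factor. Theorem 3.3 of [Ya] says that a trace imposes a topological condition on the resolvent set. Proposition 1.1 and Theorem 4.2 together give the exact condition, and they identify all the forms that occur.

\begin{corr}
Let $U$ be a nonempty open subset of $\pn$.

(a) There is a tuple $A$ in a $C^*$-algebra with a trace such that $A(z)$ is invertible on $\widehat U$ if and only if $\pn\setminus U$ carries a nonzero positive closed $(1,1)$-current.

(b) A 1-form on $\widehat U$ equals $\tau(\omega_A)$ for such a tuple if and only if it equals $2\partial u$ for a potential $u$ that is pluriharmonic on $\widehat U$.

In both cases $A$ can be taken in ${\mathcal R}$.
\end{corr}

The Brown measure of $B\in{\mathcal R}$ is the compactly supported probability measure whose logarithmic potential is $\log\Delta(\lb-B)$. It is carried by the spectrum of $B$ ([Br]). For commuting $B_1,\dots,B_n$, the Brown measures of all linear combinations are projections of one measure on $\cc^n$ ([Sc]). Without commutativity the answer is as follows.

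\begin{corr}
Let $(\mu_z)_{z\in\cc^n}$ be probability measures on $\cc$. There are $B_1,\dots,B_n\in{\mathcal R}$ such that $\mu_z$ is the Brown measure of $B(z)=\sum z_iB_i$ for every $z$ if and only if

(i) $\mu_{tz}$ is the image of $\mu_z$ under multiplication by $t$, for every $t\in\cc$;

(ii) for some $C>0$, each $\mu_z$ is supported in $\{|\zeta|\leq C|z|\}$;

(iii) $u(\lb,z)=\int\log|\lb-\zeta|\,d\mu_z(\zeta)$ is plurisubharmonic on $\cc^{n+1}$.

\noindent
In this case the $B_i$ can be chosen so that $\lb-B(z)$ is invertible whenever $u$ is pluriharmonic near $(\lb,z)\neq0$.
\end{corr}
\begin{proof}
Conditions (i) and (ii) are clearly necessary, and (iii) is necessary by Proposition 1.1.

Conversely, they make $u$ a potential. For $|z|<1/C$, the function
\[t\mapsto u(1,tz)=\int\log|1-t\zeta|\,d\mu_z(\zeta)\]
is harmonic near the closed unit disk and vanishes at $0$. So the means of $u(1,\cdot)$ over small spheres about the origin equal its value at the origin. Hence $u(1,\cdot)$ is harmonic, and therefore pluriharmonic, near the origin. Thus $[1,0,\dots,0]\notin S(u)$. In the tuple given by Theorem 4.2, $A_0$ is then invertible and $\Delta(A_0)=1$. Put $B_i=-A_0^{-1}A_i$.
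\end{proof}

Vesentini [Ve] proved that the logarithm of the spectral radius of a holomorphic Banach algebra valued function is subharmonic. For linear pencils we get a full converse, with no continuity assumption.

\begin{corr}
For every potential $u$ on $\cc^n$ there are $B_1,\dots,B_n\in{\mathcal R}$ such that $\sum z_iB_i$ has spectral radius $e^{u(z)}$ for every $z$.
\end{corr}
\begin{proof}
Apply Corollary 5.2 to the uniform measures on the circles $|\zeta|=e^{u(z)}$. The function in (iii) is $\max(\log|\lb|,u(z))$, and it is pluriharmonic on the open set $\{|\lb|>e^{u(z)}\}$. So the spectrum of $B(z)$ contains the circle and lies in the closed disk that it bounds.
\end{proof}

{\bf Example 3}. Let $F$ be a holomorphic endomorphism of $\pn$ of degree $d\geq2$, with a homogeneous lift $\tilde F$. Its Green function $G=\lim_kd^{-k}\log|\tilde F^k|$ is a potential, and $S(G)$ is the Julia set of $F$, that is, the complement of its Fatou set (cf.\ [Si]). By Theorem 4.2 there is a tuple in ${\mathcal R}$ such that
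\[p(A)=\text{the Julia set of }F,\qquad\log\Delta(A(z))=G(z).\]
So the relation between projective spectra and Julia sets, which was found for particular self-similar groups (see [DGL] and [WWY]), can be realized by some tuple for every such map. We do not claim that the tuple comes from a group.\\

Theorem 4.2 realizes each determinant with the smallest spectrum that it allows. It does not describe the larger spectra, such as the one in Example 2. This leaves the following problem.\\

{\bf Question}. Given a potential $u$, which closed sets containing $S(u)$ are equal to $p(A)$ for a tuple in ${\mathcal R}$ with $u_A=u$?

\end{document}
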